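\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\wh}{\widehat}
\newcommand{\ri}{\mathrm{r}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Jb}{\bar{J}}

\begin{document}

\title[Hamilton's identity and conformally K\"ahler solitons]
{Hamilton's identity and conformally K\"ahler Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a K\"ahler metric and $\tau$ a nonconstant function such that
$g/\tau^2$ is a gradient Ricci soliton with soliton function $1/\tau$.
Maschler proved that $g/\tau^2$ is then K\"ahler as well, provided that the
dimension is at least six and $g$ is locally K\"ahler irreducible. We give a
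short direct proof, in which Hamilton's identity replaces both the
classification of special K\"ahler-Ricci potentials and the analysis of their
differential equations. The proof needs no irreducibility assumption and applies
unchanged in dimension four. The same identity shows that the soliton is locally
of Koiso's type.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ and a nonconstant smooth function $\tau$ on a connected
manifold $M$ determine, on $M^*=M\smallsetminus\tau^{-1}(0)$, the
\emph{associated pair} $(\wh g,t)=(g/\tau^2,1/\tau)$. This note concerns the case
in which $g$ is K\"ahler and the associated pair is a gradient Ricci soliton,
meaning that the $\wh g$-Hessian of $t$ and the Ricci tensor of $\wh g$ satisfy
\begin{equation}\label{sol}
b\,\wh\nabla dt+\wh\ri=e\,\wh g\qquad\text{for constants $b\ne0$ and $e$.}
\end{equation}
Maschler \cite{ma} discovered that this way of looking for non-K\"ahler solitons
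produces only K\"ahler ones. We prove his theorem in the following form.

\begin{Theorem}\label{main}
Let $(M,J,g)$ be a connected K\"ahler manifold of real dimension $n=2m\ge4$, and
let $\tau$ be a nonconstant smooth function whose associated pair satisfies
\eqref{sol}. Then $\wh g$ is K\"ahler on all of $M\smallsetminus\tau^{-1}(0)$, for
a complex structure inducing the orientation opposite to that of $J$.

Moreover, $\tau$ is a special K\"ahler-Ricci potential for $g$, and $\wh g$ is of
Koiso's type near each point at which $d\tau\ne0$.
\end{Theorem}

The terms in the last sentence are explained in \S\ref{kill} and \S\ref{geo}.
Theorem~\ref{main} contains Theorems A and 6.1 of \cite{ma}. The former assumes in
addition that $n\ge6$ and that $g$ is not locally a product of K\"ahler metrics.
As in \cite{ma}, the soliton function $bt$ is a \emph{nonzero} multiple of
$1/\tau$. The value $b=0$ gives instead the conformally Einstein metrics of
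\cite{local,global}, for which $\wh g$ need not be K\"ahler.

The argument in \cite{ma} has three stages. First, $\tau$ is shown to be a special
K\"ahler-Ricci potential. By the theory of \cite{local}, its Hessian then has the
eigenvalue $|\nabla\tau|^2/[2(\tau-c)]$, for some constant $c$, on the vectors
orthogonal to $\nabla\tau$ and $J\nabla\tau$. Next, two second order differential
equations are derived for this eigenvalue, and a computation of their
compatibility condition forces $c=0$. Finally, the local classification in
\cite{local} transfers the problem to a line bundle, where $\wh g$ is recognized
as a K\"ahler metric.

Our proof obtains the eigenvalue at once, with no constant $c$ to eliminate. In
terms of $g$, equation \eqref{sol} is a \emph{Ricci-Hessian equation}
\begin{equation}\label{rh}
\alpha\nabla d\tau+\ri=\gamma g ,
\end{equation}
and the main observation is that Hamilton's identity for $\wh g$ ties its two
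coefficients together:
\begin{equation}\label{key}
2\tau\,d\gamma=|\nabla\tau|^2\,d\alpha .
\end{equation}
Since the Ricci form is closed, the eigenvalue in question is $d\gamma/d\alpha$,
and so it equals $|\nabla\tau|^2/(2\tau)$. For this value, the formula for the
connection of $\wh g$ shows that $J$ becomes parallel when its sign is reversed on
the complex line through $\nabla\tau$. Only standard identities of Riemannian and
K\"ahler geometry are used, and the K\"ahler property is reached without solving a
differential equation or passing to a local model.

Several of the ingredients come from earlier work. Taking the exterior derivative
of \eqref{rh} is the device of \cite[Proposition 3.3]{ma}, credited there to
\cite{acg}. The contraction of \eqref{rh} with $\nabla\tau$ appears in
\cite[\S6]{ma2} and \cite[\S2]{dp}. Hamilton's identity is used in
\cite[\S6]{ma2} for another purpose, namely to analyze an exceptional
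four-dimensional case for more general soliton functions. For $n=4$, the
$\tau$-dependence of $|\nabla\tau|^2$ and $\Delta\tau$, which is among the extra
assumptions of \cite{ma}, also follows from Derdzinski and Piccione's
\cite[Theorem A]{dp}. The reversed complex structure is known for the line bundle
models; see \cite[Proposition 5.1]{ma}, \cite[Remark 28.4]{global},
\cite[\S5]{acg} and \cite[\S6]{mmp}. What we add is relation \eqref{key} and the
direct passage from it to the theorem. For recent classifications of complete
conformally K\"ahler solitons in dimension four, under a different hypothesis on
the soliton function, see \cite{rt,drt}.

In \S\ref{riem} we express the soliton equation and Hamilton's identity in terms
of $g$. The eigenvalue is found in \S\ref{kahl}. The new complex structure is
constructed in \S\ref{dual}, and Koiso's form is derived in \S\ref{geo}, which is
needed only for the last clause of the theorem. These steps are put together in
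\S\ref{end}.

\section{Conformal changes and Ricci solitons}\label{riem}

\subsection{Conformal changes}
Let $(M,g)$ be a Riemannian manifold of dimension $n$, and $\tau$ a smooth function
on it. Throughout, we write
\[
v=\nabla\tau,\qquad A=\nabla v,\qquad Q=g(v,v),\qquad
Y=\Delta\tau=\operatorname{tr}A .
\]
Thus $A$ is the Hessian of $\tau$ viewed as a self-adjoint operator, and
$dQ=2\nabla d\tau(v,\cdot)$. Hats indicate the corresponding objects for
$(\wh g,t)$. The usual conformal change formulas \cite[Theorem 1.159]{besse} read
\begin{align}
\wh\nabla_xy&=\nabla_xy-\tau^{-1}\bigl[d\tau(x)\,y+d\tau(y)\,x-g(x,y)\,v\bigr],
\label{conn}\\
\wh\ri&=\ri+(n-2)\tau^{-1}\nabla d\tau
+\bigl[\tau^{-1}Y-(n-1)\tau^{-2}Q\bigr]g.\label{ric}
\end{align}
From $dt=-\tau^{-2}d\tau$ and \eqref{conn} we get $\wh v=-v$ and
\begin{equation}\label{hess}
\wh\nabla dt=\tau^{-3}Q\,g-\tau^{-2}\nabla d\tau,\qquad
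\wh Y=n\tau^{-1}Q-Y,\qquad \wh Q=\tau^{-2}Q .
\end{equation}

\subsection{Ricci solitons}
For a solution of \eqref{sol}, Hamilton's identity \cite{ham} states that
\begin{equation}\label{ham}
k=\wh Y-b\,\wh Q+2et\quad\text{is locally constant on $M^*$.}
\end{equation}
We recall the proof. With $\wh s$ the scalar curvature, the trace of \eqref{sol}
gives $b\,d\wh Y+d\wh s=0$. Its divergence gives
$b\,[d\wh Y+\wh\ri(\wh v,\cdot)]+d\wh s/2=0$, by the Bochner and Bianchi
identities. As $b\ne0$, it follows that
$d\wh Y=-2\,\wh\ri(\wh v,\cdot)=b\,d\wh Q-2e\,dt$, which is \eqref{ham}.

\begin{Proposition}\label{first}
If \eqref{sol} holds, then \eqref{rh} holds on $M^*$, with
\begin{equation}\label{coef}
\alpha=(n-2)\tau^{-1}-b\tau^{-2},\qquad 2\tau\gamma=\alpha Q-Y+k .
\end{equation}
\end{Proposition}

\begin{proof}
Substituting \eqref{ric} and \eqref{hess} into \eqref{sol} yields \eqref{rh}, with
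the stated $\alpha$ and with
\[
\tau\gamma=\alpha Q-Y+(Q+e)/\tau .
\]
Substituting \eqref{hess} into \eqref{ham} yields
\[
k=\alpha Q-Y+2(Q+e)/\tau .
\]
Now subtract the second equation from twice the first.
\end{proof}

\section{Ricci-Hessian equations and Killing potentials}\label{kahl}

\subsection{Killing potentials}\label{kill}
From now on $(M,J,g)$ is a connected K\"ahler manifold of dimension $n=2m\ge4$,
with K\"ahler form $\omega=g(J\cdot,\cdot)$ and Ricci form
$\rho=\ri(J\cdot,\cdot)$, and $\tau$ is nonconstant. Put $u=Jv$. On the set
$M_\tau$ where $d\tau\ne0$ we have the $J$-invariant distributions
\[
\VV=\operatorname{span}(v,u),\qquad \HH=\VV^\perp .
\]
One calls $\tau$ a \emph{Killing potential} if $u$ is a Killing field. As
$\nabla u=JA$, this means that $A$ commutes with $J$. If, in addition, both $A$ and
the Ricci operator act on $\HH$ as multiplication by functions, then $\tau$ is a
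\emph{special K\"ahler-Ricci potential} \cite{local}.

We need three standard facts about a nonconstant Killing potential.
\begin{enumerate}
\item[(a)] The $2$-form $\eta=g(JA\cdot,\cdot)$ equals $\frac12\,d[g(u,\cdot)]$,
and so is closed.
\item[(b)] $2\,\ri(v,\cdot)=-dY$.
\item[(c)] $A\ne0$ at each critical point of $\tau$. Hence $M_\tau$ is dense, and
the level sets of $\tau$ are nowhere dense.
\end{enumerate}
Here (a) holds because $\nabla u=JA$ is skew-adjoint. For (b), the Killing identity
$\nabla_x(\nabla u)=R(x,u)$ gives
\[
dY(x)=-\operatorname{tr}[JR(x,u)]=-2\rho(x,u)=-2\,\ri(x,v).
\]
Finally, (c) holds because a Killing field that vanishes at a point together with
its covariant derivative is identically zero.

\subsection{The horizontal eigenvalue}
The next proposition is the main step.

\begin{Proposition}\label{eigen}
If \eqref{sol} holds, then $\tau$ is a Killing potential, and on $M_\tau$
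\begin{equation}\label{S}
\text{the operator}\quad S=2\tau A-Q\,\Id\quad\text{vanishes on }\HH .
\end{equation}
\end{Proposition}

\begin{proof}
Since $g$ and $\ri$ are $J$-invariant, \eqref{rh} shows that $A$ commutes with $J$
outside the closed set on which $\tau\in\{0,\,b/(n-2)\}$. In the interior of that
set $A=0$. By continuity, $\tau$ is a Killing potential on $M$.

On $M^*$, evaluate \eqref{rh} on $2v$ and use (b), and then differentiate the
second equation in \eqref{coef}. The results are
\begin{align*}
2\gamma\,d\tau&=\alpha\,dQ-dY,\\
2\gamma\,d\tau+2\tau\,d\gamma&=\alpha\,dQ-dY+Q\,d\alpha .
\end{align*}
Their difference is \eqref{key}, that is, $2\tau\,d\gamma=Q\,d\alpha$.

In terms of forms, \eqref{rh} says that $\alpha\eta+\rho=\gamma\omega$. As $\eta$,
$\rho$ and $\omega$ are closed, $d\alpha\wedge\eta=d\gamma\wedge\omega$, and
\eqref{key} turns this into $d\alpha\wedge(2\tau\eta-Q\omega)=0$. The derivative
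$d\alpha/d\tau$ vanishes only for $\tau=2b/(n-2)$. By (c) and continuity,
\[
d\tau\wedge(2\tau\eta-Q\omega)=0\quad\text{on }M .
\]
At a point of $M_\tau$, the form $2\tau\eta-Q\omega=g(JS\cdot,\cdot)$ therefore
restricts to zero on $v^\perp$, so that $JS$ maps $v^\perp$ into the real line
$\mathbb{R}v$. The image of $\HH$ is a $J$-invariant subspace of this line, and
hence is zero.
\end{proof}

Because $\HH\ne0$ and $Q>0$ on $M_\tau$, condition \eqref{S} implies that
$M_\tau\subset M^*$. It then states that $A$ acts on $\HH$ as multiplication by
\[
\phi=Q/(2\tau).
\]
Being self-adjoint, $A$ also preserves $\VV$.

\section{Duality and local geometry}

\subsection{The opposite complex structure}\label{dual}
Define an almost complex structure on $M_\tau$ by
\[
\Jb=J\ \text{ on }\HH,\qquad \Jb=-J\ \text{ on }\VV .
\]
It is orthogonal for both $g$ and $\wh g$.

\begin{Proposition}\label{flip}
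If $\tau$ is a nonconstant Killing potential satisfying \eqref{S}, then $\Jb$
extends smoothly to $M^*$, and $\wh\nabla\Jb=0$.
\end{Proposition}

\begin{proof}
Fix a vector $x$ tangent to $M_\tau$, and let $T=\wh\nabla_x\Jb$. This operator is
skew-adjoint and anticommutes with $\Jb$. We denote $\HH$-components by a
superscript. From $\nabla_xv=Ax$, $\nabla_xu=JAx$ and \eqref{conn},
\[
[\wh\nabla_xv]^\HH=(\phi-Q/\tau)\,x^\HH=-\phi\,x^\HH,\qquad
[\wh\nabla_xu]^\HH=\phi\,Jx^\HH .
\]
As $\Jb v=-u$, we get $[Tv]^\HH=-\phi Jx^\HH+\phi Jx^\HH=0$. Thus $Tv$ and
$Tu=\Jb Tv$ lie in $\VV$. So $T$ preserves $\VV$, and hence also $\HH$.

On the plane $\VV$, the skew-adjoint operator $T$ is a multiple of $\Jb$. Since it
anticommutes with $\Jb$, it vanishes there. For a section $y$ of $\HH$,
\eqref{conn} gives
\[
[\wh\nabla_xy]^\HH=[\nabla_xy]^\HH-\tau^{-1}d\tau(x)\,y .
\]
The right-hand side is $J$-linear in $y$, so that $Ty=[Ty]^\HH=0$. This proves that
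$\wh\nabla\Jb=0$ on $M_\tau$.

At a critical point $p\in M^*$ we have $S=2\tau A\ne0$, by (c). Choose a vector
field $w$ with $Sw\ne0$ near $p$. On $M_\tau$, the self-adjoint operator $S$
vanishes on $\HH$, and so takes values in $\VV$. Therefore
$\operatorname{span}(Sw,JSw)$ extends $\VV$ smoothly to a neighborhood of $p$, and
$\Jb$ extends with it. As $M_\tau$ is dense, these local extensions agree with one
another and are parallel.
\end{proof}

\subsection{Local form of the soliton}\label{geo}
The solitons of Koiso \cite{ko} and Cao \cite{ca} are those given by the Calabi
ansatz over a K\"ahler-Einstein base. Explicitly, a solution of \eqref{sol} is
\emph{of Koiso's type} if
\begin{equation}\label{koiso}
\wh g=2|t|\,h+\frac{dt^2}{\wh Q}+\wh Q\,\theta^2,\qquad
d\theta=2\varepsilon\,\omega_h,\qquad \varepsilon=\operatorname{sgn}t .
\end{equation}
Here $h$ and $\omega_h$ are the pullbacks of a K\"ahler-Einstein metric in complex
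dimension $m-1$ and of its K\"ahler form, $\theta$ is a $1$-form, and $\wh Q$ is a
function of $t$ solving the linear equation
\begin{equation}\label{ode}
\wh Q'+(m-1)\,\wh Q/t-b\,\wh Q+2et=k .
\end{equation}
As the proof below shows, \eqref{ode} is Hamilton's identity once more.

\begin{Proposition}\label{model}
If \eqref{sol} holds, then $\wh g$ is of Koiso's type near each point of $M_\tau$,
and $h$ has Einstein constant $\varepsilon k$.
\end{Proposition}

\begin{proof}
We work with the K\"ahler structure $(\wh g,\Jb)$ provided by Propositions
\ref{eigen} and \ref{flip}, for which $\Jb\wh v=u$. By \eqref{hess},
$\wh A=2\phi\,\Id-A$. This operator commutes with $\Jb$, so that $\wh v$ and $u$
are commuting holomorphic fields, and $u$ is a Killing field of $\wh g$. On $\HH$,
it acts as $\phi=\wh Q/(2t)$. On the complex line $\VV$ it acts as some function
$\psi$, and $d\wh Q=2\psi\,dt$. Hence $\wh Q$ is locally a function of $t$, with
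$\wh Q'=2\psi$. It follows that $\wh Y=\wh Q'+(m-1)\wh Q/t$, and \eqref{ham}
becomes \eqref{ode}.

Set $\theta=\wh g(u,\cdot)/\wh Q$, and define $h$ by the first equation in
\eqref{koiso}. Then $h$ has kernel $\VV$ and equals $\wh g/(2|t|)$ on $\HH$. The
flow of $u$ preserves $\wh g$, $t$ and $\theta$, and hence $h$. The flow of $\wh v$
preserves $\VV$, and also $\HH$, because $\Lie_{\wh v}\,\wh g=2\wh\nabla dt$ has no
mixed components. It preserves $h$ as well, since
$\Lie_{\wh v}\,\wh g=(\wh Q/t)\,\wh g$ on $\HH$, while
$\Lie_{\wh v}|t|=(\wh Q/t)\,|t|$. In holomorphic coordinates $z_0,\dots,z_{m-1}$
with $\wh v=\partial/\partial(\operatorname{Re}z_0)$, the tensor $h$ is therefore
a Hermitian metric in the variables $z_1,\dots,z_{m-1}$.

The K\"ahler form of $\wh g$ is $\wh\omega=2|t|\,\omega_h+dt\wedge\theta$. Fact (a),
applied to $(\wh g,t)$, gives
\[
d(\wh Q\,\theta)=2\wh\eta=2\varepsilon\wh Q\,\omega_h+\wh Q'\,dt\wedge\theta .
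\]
Thus $d\theta=2\varepsilon\,\omega_h$, and in particular $h$ is K\"ahler.

The volume form $\wh\omega^m$ is a constant multiple of
$|t|^{m-1}\wh Q\;\omega_h^{m-1}\wedge i\,dz_0\wedge d\bar z_0$, so the two Ricci
forms are related by
$\wh\rho=\rho_h-i\partial\bar\partial\log(|t|^{m-1}\wh Q)$. For any function $F(t)$,
the restriction of $i\partial\bar\partial F$ to $\HH$ is that of $F'\wh\eta$, namely
$\varepsilon\wh QF'\omega_h$. Restricting the soliton equation
$b\,\wh\eta+\wh\rho=e\,\wh\omega$ to $\HH$, we conclude from \eqref{ode} that
\[
\rho_h=\varepsilon\bigl[\wh Q'+(m-1)\wh Q/t-b\,\wh Q+2et\bigr]\omega_h
=\varepsilon k\,\omega_h .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

By Proposition \ref{eigen}, $\tau$ is a Killing potential satisfying \eqref{S}.
Proposition \ref{flip} then gives a $\wh g$-orthogonal, $\wh\nabla$-parallel almost
complex structure $\Jb$ on $M\smallsetminus\tau^{-1}(0)$, so that $\wh g$ is
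K\"ahler there. At each point $\Jb$ differs from $J$ by a sign on exactly one
complex line, and so the two orientations are opposite.

On $\HH$, the Hessian of $\tau$ acts as $\phi$, and by \eqref{rh} the Ricci operator
acts as $\gamma-\alpha\phi$. This holds throughout $M_\tau$, because
$M_\tau\subset M^*$. Hence $\tau$ is a special K\"ahler-Ricci potential. The
remaining assertion is Proposition \ref{model}. \qed

\end{document}
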